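\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Currents of length zero on $\mathbb R$-trees]{Currents of length zero for arbitrary actions of hyperbolic groups on $\mathbb R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{propdfn}[thm]{Proposition-Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}

\begin{document}

\begin{abstract}
Kapovich and Lustig proved that, for a very small action of a free group on an $\R$-tree $T$, a geodesic current $\mu$ satisfies $\langle T,\mu\rangle=0$ exactly when it is supported in the dual lamination $L^2(T)$. We determine the range of validity of this statement among all isometric actions of hyperbolic groups on $\R$-trees. Currents of length zero are always supported in $L^2(T)$. The converse holds if and only if the axes of elliptic elements make sublinear progress in $T$. This is the case for every stable action with quasiconvex arc stabilizers. Stability cannot be dropped, as we show by an action of $F_3$ with finitely generated arc stabilizers. We also prove that translation length extends continuously to currents whenever arc stabilizers are quasiconvex, although bounded back-tracking may fail.
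\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed hyperbolic surface, whether a geodesic current has zero intersection with a measured lamination can be read from its support. The lamination may be replaced by its dual $\R$-tree, and the intersection number then extends the translation length function of that tree. In this form the question makes sense for any word-hyperbolic group $G$, using Bonahon's space $Curr(G)$ of geodesic currents \cite{Bo}.

Let $F$ be a finitely generated nonabelian free group with a minimal very small action on an $\R$-tree $T$. Kapovich and Lustig \cite{KL1} extended translation length to a continuous function $\langle T,\cdot\rangle$ on $Curr(F)$. The main theorem of \cite{KL2} says that
\[
\langle T,\mu\rangle=0\iff supp(\mu)\subseteq L^2(T)\qquad\text{for every current }\mu, \tag{$*$}
\]
where $L^2(T)$ is the dual lamination of Coulbois, Hilion and Lustig \cite{CHL}. The proof relies on the structure theory of very small trees and on their \emph{bounded back-tracking} property \cite{GJLL}: the orbit map sends each geodesic segment of the group into a uniform neighborhood of a segment of $T$ joining the images of its endpoints.

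Bounded back-tracking also underlies later work. Cantrell and Reyes \cite{CR} showed that it yields a continuous extension of translation length for virtually torsion-free hyperbolic groups, and they verified it for simplicial trees with quasiconvex edge stabilizers. They proposed $\R$-trees with quasiconvex arc stabilizers as a class for further study. They also report a proof, by Kapovich and Mart\'inez-Granado, of bounded back-tracking for small actions of freely indecomposable hyperbolic groups. There are two recent results in the spirit of $(*)$ outside the setting of trees. Cantrell, Mart\'inez-Granado and Reyes \cite[Proposition 7.11]{CMR} realize every lamination as the dual of a suitable distance-like function. Minsky and Wang \cite{MW} relate currents of vanishing length to the Cannon--Thurston lamination, for proper actions that admit a Cannon--Thurston map.

In this paper we impose no condition on the action. We define $\langle T,\mu\rangle$ as the average speed in $T$ of $\mu$-typical geodesics of $G$ (Proposition-Definition~\ref{pd:length}). It agrees with the continuous extension of translation length in all the cases where we prove that one exists, which include the setting of \cite{KL2}. Let $L_0^2(T)\subseteq L^2(T)$ be the closure of the set of axes of the infinite order elements that fix a point of $T$. Our main result is the following.

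\begin{thm}\label{thm:main}
Let $G$ be a non-elementary hyperbolic group with an arbitrary isometric action on an $\R$-tree $T$.
\begin{enumerate}
\item For each compact $K\subseteq\partial^2G-L^2(T)$ there is $c_K>0$ such that $\langle T,\mu\rangle\ge c_K\,\mu(K)$ for all $\mu\in Curr(G)$. In particular $\langle T,\mu\rangle=0$ implies $supp(\mu)\subseteq L^2(T)$.
\item If $supp(\mu)\subseteq L^2(T)$, then $\langle T,\mu\rangle=\langle T,\mu|_{L^2_0(T)}\rangle$.
\end{enumerate}
\end{thm}

So one half of $(*)$ always holds, and point stabilizers are the only obstruction to the other half. This leads to a characterization. Fix a word metric $d_S$ on $G$ and a point $o\in T$.

\begin{thm}\label{thm:crit}
For $G$ and $T$ as in Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item The statement $(*)$ holds.
\item The statement $(*)$ holds with some lamination in place of $L^2(T)$.
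\item Every current supported in $L^2_0(T)$ has $\langle T,\mu\rangle=0$.
\item For each $\epsilon>0$ there is $C$ such that $d(xo,yo)\le\epsilon\, d_S(x,y)+C$ whenever $x,y\in G$ lie on a geodesic from $g^{-\infty}$ to $g^{\infty}$, for some elliptic $g$ of infinite order.
\end{enumerate}
These conditions imply that $\langle T,\cdot\rangle$ is continuous on $Curr(G)$.
\end{thm}

Bounded back-tracking gives (4) with $\epsilon=0$ (Remark~\ref{rem:bbt}). The next theorem provides a sufficient condition in terms of stabilizers alone. Recall from \cite{BF} that an arc is \emph{stable} if all its subarcs have the same stabilizer, and that an action is \emph{stable} if every arc contains a stable arc.

\begin{thm}\label{thm:stable}
Let $G$ and $T$ be as in Theorem~\ref{thm:main}. Suppose that in every arc of $T$ the points with quasiconvex stabilizer form a set of positive length. Then $(*)$ holds. In particular $(*)$ holds for every stable action with quasiconvex arc stabilizers, and so for every small action.
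\end{thm}

For a free group, this replaces ``very small'' in \cite{KL2} by ``stable with finitely generated arc stabilizers''. It is natural to ask whether stability is needed. It is needed for $(*)$, but not for continuity.

\begin{thm}\label{thm:qc}\
\begin{enumerate}
\item If a non-elementary hyperbolic group $G$ acts on an $\R$-tree $T$ with quasiconvex arc stabilizers, then $\langle T,\cdot\rangle$ is continuous on $Curr(G)$.
\item The free group $F(a,b,t)$ has a minimal action on an $\R$-tree $T$ with finitely generated arc stabilizers such that $\|t\|_T=1$ and $(t^{-\infty},t^\infty)\in L_0^2(T)$. For this action $(*)$ fails for every choice of lamination, and bounded back-tracking fails.
\end{enumerate}
\end{thm}

The inequality in Theorem~\ref{thm:main} also removes all assumptions on the trees from one of the applications in \cite{KL2}.

\begin{cor}\label{cor:bl}
Let a non-elementary hyperbolic group $G$ act on $\R$-trees $T_1,T_2$ with $L^2(T_1)\cap L^2(T_2)=\emptyset$. Then $\|\cdot\|_{T_1}+\|\cdot\|_{T_2}$ is bilipschitz equivalent to the stable word length of $G$.
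\end{cor}

The proofs use neither the Rips machine nor bounded back-tracking. The central step concerns the coarse preimage $Z(p)\subseteq G$ of a point $p\in T$. If a leaf of $L^2(T)$ runs off to two different ends of $T$, then one of its endpoints is a limit point of $Z(p)$ for a whole ray of points $p$. We show that, outside a subset of finite length, this can only be caused by the stabilizer of $p$.

Sections~\ref{s:curr} and~\ref{s:lam} set up currents and laminations. Section~\ref{s:onlyif} proves part (1) of Theorem~\ref{thm:main} and Corollary~\ref{cor:bl}. Section~\ref{s:fib} studies the sets $Z(p)$. In Section~\ref{s:if} we complete Theorem~\ref{thm:main}, prove Theorem~\ref{thm:stable}, and obtain the equivalences in Theorem~\ref{thm:crit}. The two continuity statements are proved in Section~\ref{s:cont}, and the example is constructed in Section~\ref{s:ex}.

\section{Geodesic currents}\label{s:curr}

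\begin{conv}
Throughout, $G$ is a non-elementary hyperbolic group with a finite symmetric generating set $S$. Gromov products in $(G,d_S)$ satisfy $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$. A geodesic in $G$ is the vertex sequence of a geodesic edge-path of the Cayley graph. We put $\overline G=G\cup\partial G$, and $\Lambda Z=\overline Z\cap\partial G$ for $Z\subseteq G$.

The group $G$ acts isometrically on an $\R$-tree $(T,d)$ with base-point $o$. Arcs are compact and non-degenerate. We write $G_p$ and $G_J$ for the pointwise stabilizers of a point and an arc, $|E|$ for the length measure of $E\subseteq T$, and $\#$ for cardinality.
\end{conv}

Besides the Morse lemma and approximation by trees, we use the following standard facts \cite{Gr,GH}.
\begin{enumerate}
\item[(H1)] If $x_n,y_n\to\xi\in\partial G$, then geodesics from $x_n$ to $y_n$ converge uniformly to $\xi$.
\item[(H2)] If $g_n\to\eta$ and $g_n^{-1}\to\xi$ with $\xi,\eta\in\partial G$, then $g_nz\to\eta$ locally uniformly for $z\in\overline G-\{\xi\}$. If $\xi\neq\eta$, then $g_n$ has infinite order for large $n$, and $(g_n^{-\infty},g_n^\infty)\to(\xi,\eta)$.
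\item[(H3)] An infinite subgroup $H$ has elements $h$ of infinite order, and the pairs $(h^{-\infty},h^\infty)$ are dense among pairs of distinct points of $\Lambda H$. Stabilizers of points of $\partial G$, centralizers of infinite order elements, and subgroups not containing $F_2$ are finite or virtually cyclic.
\end{enumerate}
We also need an elementary fact about trees.
\begin{enumerate}
\item[(T)] Let $p_0,p_1,\dots\in T$ satisfy $d(p_k,p_{k+1})\le C$ and $d(p_0,p_k)\to\infty$. Then $p_k$ converges to an end $Q$ of $T$. The projection of $p_n$ to the ray $[p_0,Q)$ is at distance at least $\inf_{k\ge n}d(p_0,p_k)-C$ from $p_0$.
\end{enumerate}
This follows from $0$-hyperbolicity, since $(p_k|p_{k+1})_{p_0}\ge d(p_0,p_k)-C$.

\begin{defn}[Currents]
Let $\partial^2G$ be the space of ordered pairs of distinct points of $\partial G$. A \emph{current} is a Radon measure on $\partial^2G$ invariant under $G$ and under the flip. The space $Curr(G)$ of currents has the weak-$*$ topology. For $g$ of infinite order, the \emph{counting current} $\eta_g$ is the sum, over $h\in G/\langle g\rangle$, of the unit masses at $h(g^{-\infty},g^\infty)$ and $h(g^\infty,g^{-\infty})$. Multiples of counting currents are dense in $Curr(G)$ by \cite{Bo}.
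\end{defn}

\begin{notation}[The geodesic flow]
We fix a geodesic flow space for $G$ (\cite[\S8.3]{Gr}, \cite[Theorem 60]{Mi}). This is the space $\U=\partial^2G\times\R$, with the translation flow $\phi_t$ and a proper cocompact action of $G$. The action commutes with the flow and makes the projection $u\mapsto(u^-,u^+)\in\partial^2G$ equivariant.

Choose a continuous compactly supported $\chi\ge0$ on $\U$ with $\sum_g\chi(g^{-1}u)=1$. Let $\pi(u)$ denote any $g\in G$ with $\chi(g^{-1}u)>0$; two choices are a uniformly bounded distance apart. The remaining property of $\U$ that we need is that $t\mapsto\pi(\phi_tu)$ is a quasigeodesic from $u^-$ to $u^+$, with constants independent of $u$.

Let $M=\U/G$. A $G$-invariant Radon measure $\mu$ on $\partial^2G$ determines a finite flow-invariant measure $m_\mu$ on $M$ by $\int\psi\,dm_\mu=\int_\U\chi\psi\,d\mu\,dt$. Every finite flow-invariant measure on $M$ arises in this way.
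\end{notation}

Put $\Delta(u,v)=\sum_{g,h}\chi(g^{-1}u)\chi(h^{-1}v)\,d(go,ho)$. This function is continuous and $G$-invariant, satisfies the triangle inequality, and differs from $d(\pi(u)o,\pi(v)o)$ by a bounded amount. Hence
\[
a_t(u)=\Delta(u,\phi_tu),\qquad t\ge0,
\]
defines continuous functions on $M$ with $a_{s+t}\le a_s+a_t\circ\phi_s$.

\begin{propdfn}[Intersection number]\label{pd:length}
For $\mu\in Curr(G)$ put
\[
\langle T,\mu\rangle=\lim_{t\to\infty}\frac1{2t}\int a_t\,dm_\mu=\inf_{t>0}\frac1{2t}\int a_t\,dm_\mu .
\]
This number is linear in $\mu$, is independent of $o$ and $\chi$, and satisfies $\langle T,\eta_g\rangle=\|g\|_T$.
\end{propdfn}

\begin{proof}
The limit exists and equals the infimum by subadditivity. The measure $m_\mu$ does not depend on $\chi$, and changing $o$ or $\chi$ changes $a_t$ by a bounded amount. If $u$ lies over $(g^{-\infty},g^\infty)$, then $gu=\phi_\tau u$ for some $\tau>0$. The first half of $\eta_g$ gives the image in $M$ of Lebesgue measure on $\phi_{[0,\tau]}u$, and on this orbit $a_t/t\to\|g\|_T/\tau$ uniformly. The second half is treated in the same way using $g^{-1}$.
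\end{proof}

Compare \cite{EPS}, where the flow is used to extend stable lengths of geometric actions. By density, whenever $\langle T,\cdot\rangle$ is continuous it is the unique continuous homogeneous extension of $\|\cdot\|_T$.

\begin{defn}
A geodesic $\gamma:\Z\to G$ \emph{escapes linearly} if $\gamma(n)o$ converges to two different ends of $T$ as $n\to\pm\infty$, and $\liminf_{|n|\to\infty}d(o,\gamma(n)o)/|n|>0$.
\end{defn}

\begin{lem}\label{lem:escape}
If $\langle T,\mu\rangle>0$, then for all $u$ in a set of positive $m_\mu$-measure the geodesics from $u^-$ to $u^+$ escape linearly.
\end{lem}

\begin{proof}
By Kingman's subadditive ergodic theorem, $a_n/n$ converges almost everywhere and in $L^1$ to an invariant function $\lambda$ with $\int\lambda\,dm_\mu=2\langle T,\mu\rangle$. By invariance, $a_n\circ\phi_{-n}/n$ and $a_{2n}\circ\phi_{-n}/2n$ also tend to $\lambda$ in $L^1$. The first converges almost everywhere, again by Kingman's theorem, and the second does so along a subsequence.

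Take a typical $u$ with $\lambda(u)>0$ and put $p_n=\pi(\phi_nu)o$. Then $d(p_0,p_n)=\lambda(u)|n|+o(|n|)$. By (T) each half of the sequence converges to an end, and $p_n$ is within $o(|n|)$ of the point at distance $\lambda(u)|n|$ on the corresponding ray. If the two ends were equal we would have $d(p_{-n},p_n)=o(n)$, contrary to the third limit. The Morse lemma transfers the conclusion to geodesics.
\end{proof}

\section{Laminations}\label{s:lam}

\begin{defn}[Dual laminations]
A \emph{lamination} is a closed, possibly empty, subset of $\partial^2G$ invariant under $G$ and the flip. For $\epsilon\ge0$ let $L_\epsilon^2(T)$ be the closure of
\[
\{(g^{-\infty},g^\infty): g\text{ has infinite order and }\|g\|_T\le\epsilon\}.
\]
Following \cite{CHL}, put $L^2(T)=\bigcap_{\epsilon>0}L^2_\epsilon(T)$. It contains $L_0^2(T)$.
\end{defn}

\begin{notation}
Let $D=\bigcup_{s\in S}[o,so]$, a finite tree. The union of the sets $gD$ over the vertices $g$ of an edge-path is connected. In particular $GD$ is an invariant subtree, and each of its segments is covered by finitely many translates of $D$.

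For a neighborhood $U\subseteq\overline G$ of a boundary point, let $T(U)$ be the union of the sets $gD$ over all $g$ lying on geodesics between points of $U\cap G$. It is connected.

Let $L'$ be the set of $(\xi,\eta)\in\partial^2G$ for which there are $x_n\to\xi$ and $y_n\to\eta$ in $G$ with $d(x_nD,y_nD)\to0$. By (H1), $(\xi,\eta)\notin L'$ if and only if $d(T(U),T(V))>0$ for some neighborhoods $U$ of $\xi$ and $V$ of $\eta$. In particular $L'$ is closed.
\end{notation}

We will see in Corollary~\ref{cor:L} that $L'=L^2(T)$. Related descriptions of $L^2(T)$ for very small trees appear in \cite{CHL}.

\begin{lem}\label{lem:L}
We have $L'\subseteq L^2(T)$.
\end{lem}

\begin{proof}
Let $x_n\to\xi$ and $y_n\to\eta$ be as in the definition of $L'$. Passing to a subsequence, and using compactness of $D$, we may assume that $\epsilon_n=d(x_np,y_nq)\to0$ for fixed $p,q\in D$, and that $x_n^{-1}\to\alpha$ and $y_n^{-1}\to\beta$. Put $k_m=y_m^{-1}x_m$. By (H2), $k_m\to\beta$ and $k_m^{-1}\to\alpha$.

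We claim that $k_m\alpha\ne\beta$ for infinitely many $m$. Suppose instead that $k_m\alpha=\beta$ for all $m\ge m_0$. Then $e_m=k_{m_0}^{-1}k_m$ fixes $\alpha$, and both $e_m$ and $e_m^{-1}$ tend to $\alpha$. The stabilizer of $\alpha$ has a finite index cyclic subgroup $\langle z\rangle$ and fixes both points $z^{\pm\infty}$. Along a subsequence $e_m=z^{j_m}e$, with $e$ fixed and $j_m\to+\infty$ or $j_m\to-\infty$. Then $e_m$ and $e_m^{-1}$ have different limits, a contradiction.

Fix $m$ with $k_m\alpha\neq\beta$ and put $g_n=y_nk_mx_n^{-1}$. By (H2), $g_n\to\eta$ and $g_n^{-1}\to\xi$, so $(g_n^{-\infty},g_n^\infty)\to(\xi,\eta)$. Moreover $g_n$ moves $x_np$ by at most $\epsilon_m+\epsilon_n$. Since $m$ can be taken arbitrarily large, $(\xi,\eta)\in L^2(T)$.
\end{proof}

The next lemma is an instance of the semi-uniform subadditive ergodic theorem \cite{Sch}.

\begin{lem}\label{lem:unif}
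Let $L$ be a lamination and $L_1\subseteq L$ a dense subset. The following are equivalent.
\begin{enumerate}
\item Every current $\mu$ supported in $L$ has $\langle T,\mu\rangle=0$.
\item For each $\epsilon>0$ there is $C$ such that $d(xo,yo)\le\epsilon\,d_S(x,y)+C$ whenever $x,y$ lie on a geodesic whose pair of endpoints is in $L_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M_L\subseteq M$ be the compact invariant set lying over $L$. By the Morse lemma and continuity of $a_t$, condition (2) says that $\sup_{M_L}a_t=o(t)$. This implies (1).

Conversely, suppose that $a_{t_n}(u_n)\ge\epsilon t_n$ with $u_n\in M_L$ and $t_n\to\infty$. Let $m$ be a weak limit of the uniform probability measures on the orbit segments $\phi_{[0,t_n]}u_n$. Cutting an orbit segment into pieces of length $s$, and averaging over the position of the first cut, gives
\[
a_t(u)\le\frac1s\int_0^ta_s(\phi_ru)\,dr+C_s .
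\]
Hence $\int a_s\,dm\ge\epsilon s$ for all $s>0$. Write $m=m_\nu$, and let $\mu$ be the sum of $\nu$ and its image under the flip. Then $\mu$ is a current supported in $L$ and $m_\mu\ge m$. So $\langle T,\mu\rangle\ge\epsilon/2$.
\end{proof}

\section{The ``only if'' direction}\label{s:onlyif}

\begin{prop}\label{prop:lower}
For each compact $K\subseteq\partial^2G-L'$ there is $c_K>0$ such that $\langle T,\mu\rangle\ge c_K\,\mu(K)$ for all $\mu\in Curr(G)$.
\end{prop}

\begin{proof}
By a finite covering argument we may assume that $K\subseteq U\times V$, where $U,V\subseteq\overline G$ are open and $d(T(U),T(V))>0$. There is a nonempty open segment $J$, disjoint from $T(V)$, that is contained in every segment from $T(U)$ to $T(V)$. Choose a finite $P\subseteq G$ with $J\subseteq PD$, and put $\widetilde K=K\times[0,1]\subseteq\U$. Flow lines are uniform quasigeodesics, so there is $s_0>0$ such that for all $v\in\widetilde K$ and $s\ge s_0$:
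\begin{itemize}
\item $\pi(\phi_{-s}v)\in U$ and $\pi(\phi_sv)\in V$, for all choices of $\pi$;
\item if $\phi_sv\in h\widetilde K$, then $hP\subseteq V$.
\end{itemize}

Let $u\in\U$ and $t>2s_0$. Among the times $s\in[s_0,t-s_0]$ with $\phi_su\in G\widetilde K$, choose a maximal family $s_1<\dots<s_k$ with gaps at least $s_0$. Say $\phi_{s_i}u\in g_i\widetilde K$. The first property shows that $g_iJ\subseteq[\pi(u)o,\pi(\phi_tu)o]$. The second shows that $g_jJ\subseteq g_iT(V)$ for $i<j$, so the segments $g_iJ$ are pairwise disjoint. Using maximality,
\[
d(\pi(u)o,\pi(\phi_tu)o)\ge k|J|\ge\frac{|J|}{2s_0}\int_{s_0}^{t-s_0}1_{G\widetilde K}(\phi_su)\,ds .
\]
Integrate against $m_\mu$, divide by $2t$, and let $t\to\infty$. This gives
\[
\langle T,\mu\rangle\ge\frac{|J|}{4s_0}\,m_\mu(G\widetilde K/G).
\]
Finally, $\mu(K)=\int\sum_g1_{g\widetilde K}\,dm_\mu$, and the sum is bounded because the action on $\U$ is proper. So $\mu(K)$ is at most a constant multiple of $m_\mu(G\widetilde K/G)$.
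\end{proof}

\begin{cor}\label{cor:L}
We have $L'=L^2(T)$, and part (1) of Theorem~\ref{thm:main} holds.
\end{cor}

\begin{proof}
Let $(\xi,\eta)\notin L'$, and let $K$ be a compact neighborhood of $(\xi,\eta)$ disjoint from $L'$. If $(g^{-\infty},g^\infty)\in K$, then $\|g\|_T=\langle T,\eta_g\rangle\ge c_K$. Thus $(\xi,\eta)\notin L^2(T)$. The other inclusion is Lemma~\ref{lem:L}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bl}]
Let $K\subseteq\partial^2G$ be the projection of the support of $\chi$, so that $m_\mu(M)\le C\mu(K)$ for a constant $C$. Write $K=K_1\cup K_2$, where $K_i$ is compact and disjoint from $L^2(T_i)$. Then $\langle T_1,\mu\rangle+\langle T_2,\mu\rangle\ge c\,m_\mu(M)$ for some $c>0$. For $\mu=\eta_g$, the mass $m_\mu(M)$ is the sum of the periods of $g$ and $g^{-1}$, which is comparable to the stable word length of $g$. The upper bound holds because orbit maps are Lipschitz.
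\end{proof}

\section{Fibers of the orbit map}\label{s:fib}

For $p\in GD$ we define the \emph{fiber}
\[
Z(p)=\{g\in G:p\in gD\}.
\]
It satisfies $Z(hp)=hZ(p)$. Length is a $\sigma$-finite invariant measure on $GD$. For each $g$, the conditions $g\in Z(p)$ and $g\in G_p$ are closed in $p$, so the sets and functions used below are Borel.

We treat infinite and finite stabilizers separately. The first case uses the mass transport principle, in the manner of \cite{BLPS}.

\begin{prop}\label{prop:inf}
For almost every $p\in GD$ with $G_p$ infinite, $\Lambda Z(p)\subseteq\Lambda G_p$.
\end{prop}

\begin{proof}
Suppose $G_p$ is infinite. Let $A(p)\subseteq G$ be the union of all geodesics from $h^{-\infty}$ to $h^\infty$, over all $h\in G_p$ of infinite order. Then $A(p)\neq\emptyset$ and $\Lambda A(p)\subseteq\Lambda G_p$. For $z\in Z(p)$, let $P(p,z)$ be the set of points of $A(p)$ nearest to $z$. Let $Y(p,z)$ be the set of points of $Z(p)$ at least distance from $P(p,z)$. Both sets are finite and nonempty.

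Put $w(p,z,y)=1/\#Y(p,z)$ if $G_p$ is infinite, $z\in Z(p)$ and $y\in Y(p,z)$. Put $w=0$ otherwise. The function $w$ and the length measure are $G$-invariant, so
\[
\int\sum_zw(p,z,1)\,dp=\int\sum_zw(p,1,z^{-1})\,dp\le|D|<\infty .
\]
Hence for almost every $p$ we have $\sum_zw(p,z,y)<\infty$ for all $y\in G$.

Suppose that $z_n\in Z(p)$ and $z_n\to\xi\in\partial G-\Lambda G_p$. We claim that the sets $P(p,z_n)$ remain in a finite set. Otherwise some $c_n\in P(p,z_n)$ subconverge to a point of $\Lambda G_p$. Then $(z_n|c_n)_1$ is bounded along the subsequence, so $d_S(z_n,c_n)-d_S(z_n,1)\to\infty$. This contradicts the fact that $c_n$ is a nearest point of $A(p)$. Therefore the sets $Y(p,z_n)$ also remain in a finite set, and $\sum_zw(p,z,y)=\infty$ for some $y$.
\end{proof}

For $r\ge0$, call $g\in G$ an \emph{$r$-center} of $Z\subseteq G$ if there are $z_1,z_2,z_3\in Z$ with $(z_i|z_j)_g\le r$ for all $i\ne j$. The next lemma is a relative of the ``magic lemma'' of Benjamini and Schramm \cite{BS}; see \cite{Hu} for hyperbolic graphs. Its proof uses the greedy ordering familiar from the construction of nets in metric spaces \cite{HM}.

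\begin{lem}\label{lem:centers}
For each $r$ there is $C_r$ such that every finite $Z\subseteq G$ has at most $C_r\,\#Z$ $r$-centers.
\end{lem}

\begin{proof}
Gromov products in this proof are based at $1$. For $z,z'\in Z$, let $c(z,z')$ be the point at distance $(z|z')$ from $1$ on a geodesic edge-path $[1,z]$. In a tree, the median of three points is the median of the root and some two of them. By tree approximation, every $r$-center is therefore within a distance depending only on $r$ and $\delta$ of some $c(z,z')$. Note that $c(z,z)=z$. So it suffices to find $\#Z$ points such that every $c(z,z')$ with $z\ne z'$ is uniformly close to one of them.

Order $Z$ as follows. Choose $z_1$ arbitrarily and put $t_1=0$. Given $z_1,\dots,z_k$, let $z_{k+1}$ minimize $\max_{i\le k}(z_i|z)$ among the remaining points $z$, and let $t_{k+1}$ be the minimum value. Then $t_1\le t_2\le\cdots$. Let $q_k\in[1,z_k]$ be at distance $t_k$ from $1$.

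Let $z\ne z'$ and $t=(z|z')$. Let $k$ be the largest index with $t_k\le t+3\delta$. Each $y\in Z$ has a representative $\hat y\in\{z_1,\dots,z_k\}$ with either $\hat y=y$ or $(\hat y|y)>t+3\delta$. The representatives of $z$ and $z'$ are different, since otherwise $(z|z')>t$. Also $(\hat z|z)\ge t$ and $(\hat z'|z')\ge t$, so $(\hat z|\hat z')\ge t-2\delta$. If $z_j$ is the later of $\hat z$ and $\hat z'$, then
\[
t-2\delta\le(\hat z|\hat z')\le t_j\le t+3\delta,\qquad (z_j|z)\ge t-\delta .
\]
Thus $q_j$ is within a distance depending only on $\delta$ of $c(z,z')$.
\end{proof}

We combine this count with the amenability of systems of isometries of intervals, a basic tool in the work of Gaboriau, Levitt and Paulin \cite{GLP}.

\begin{prop}\label{prop:fin}
The set
\[
B_r=\{p\in GD: G_p\text{ is finite and }1\text{ is an $r$-center of }Z(p)\}
\]
has length at most $2C_r|D|$.
\end{prop}

\begin{proof}
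Let $\mathcal B$ be a ball in $G$ about $1$. Let $E$ be the set of $p\in B_r$ such that $1$ is an $r$-center of $Z(p)\cap\mathcal B$. These sets increase to $B_r$ as $\mathcal B$ grows, so it suffices to bound $|E|$. For finite $A\subseteq E$ put
\[
N(A)=\{z^{-1}y: y\in A,\ z\in Z(y)\cap\mathcal B\}\subseteq D .
\]
We claim that
\[
\#A\le C_r\,\#N(A). \tag{$\dag$}
\]
We may assume that $A$ lies in a single orbit $Gp$, where $G_p$ is finite. The sets $\widetilde A=\{g:g^{-1}p\in A\}$ and $\widetilde N=\{g:g^{-1}p\in N(A)\}$ have $\#G_p\cdot\#A$ and $\#G_p\cdot\#N(A)$ elements. If $g\in\widetilde A$, then $g(Z(g^{-1}p)\cap\mathcal B)\subseteq\widetilde N$, so $g$ is an $r$-center of $\widetilde N$. Now $(\dag)$ follows from Lemma~\ref{lem:centers}.

The finite tree $\mathcal BD$ contains $E$ and $D$. Remove finitely many points from it, and identify the remaining pieces isometrically with disjoint open intervals of $\R$. Off a finite set, each map $z^{-1}:zD\to D$ with $z\in\mathcal B$ is given piecewise by finitely many isometries of $\R$. Let $\Sigma$ be the finite set of all these isometries. The group $\Gamma=\langle\Sigma\rangle$ is virtually abelian, hence amenable. So it has a finite nonempty subset $\Phi$ with $\#(\Sigma\Phi)\le2\,\#\Phi$.

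For all but countably many $x\in\R$, the map $\varphi\mapsto\varphi x$ is injective on $\Gamma$ and misses the exceptional points above. For such $x$ apply $(\dag)$ to $A=\Phi x\cap E$. Since $N(A)\subseteq\Sigma\Phi x\cap D$, we get
\[
\sum_{\varphi\in\Phi}1_E(\varphi x)\le C_r\sum_{\varphi\in\Sigma\Phi}1_D(\varphi x).
\]
Integrating over $\R$ gives $\#\Phi\cdot|E|\le C_r\,\#(\Sigma\Phi)\,|D|$, as needed.
\end{proof}

\section{The ``if'' direction}\label{s:if}

\begin{prop}\label{prop:key}
Let $\gamma$ be a geodesic that escapes linearly and whose pair of endpoints $(\gamma^-,\gamma^+)$ lies in $L^2(T)$. Then:
\begin{enumerate}
\item One of $\gamma^-,\gamma^+$ lies in $\Lambda G_p$ for some $p\in T$.
\item There is an arc of $T$ in which almost every point has non-quasiconvex stabilizer.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p_n=\gamma(n)o$. Let $\ell\subseteq T$ be the line joining the two limiting ends of $(p_n)$, oriented in the direction of increasing $n$. It is covered by the sets $\gamma(n)D$.

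\emph{Step 1: an endpoint of $\gamma$ is a limit point of a ray of fibers.} Take $q^-<q^+$ on $\ell$. Suppose that $\gamma^-\notin\Lambda Z(q^-)$ and $\gamma^+\notin\Lambda Z(q^+)$. By (H1) there are neighborhoods $U$ of $\gamma^-$ and $V$ of $\gamma^+$ with $q^-\notin T(U)$ and $q^+\notin T(V)$. These sets are connected, and they contain $p_{-n}$ and $p_n$ respectively for large $n$. Hence $d(T(U),T(V))\ge d(q^-,q^+)>0$, contrary to Corollary~\ref{cor:L}.

Reversing $\gamma$ if necessary, we may therefore assume that $\gamma^+\in\Lambda Z(q)$ for some $q\in\ell$. Let $\rho$ be the positive ray of $\ell$ starting at $q$. Choose $z_n\in Z(q)$ with $z_n\to\gamma^+$. If $p\in\rho$, then $p\in[q,p_n]$ for large $n$, so a geodesic from $z_n$ to $\gamma(n)$ meets $Z(p)$. By (H1),
\[
\gamma^+\in\Lambda Z(p)\qquad\text{for all }p\in\rho .
\]

\emph{Step 2: the set $\rho_f=\{p\in\rho:G_p\text{ is finite}\}$ has finite length.} There is $r_0$, depending only on $\delta$, with the following property: if $g$ is a point of $\gamma$ nearest to $z\in G$, then $(z|\gamma(n))_g\le r_0$ for all $n$. Put $r=r_0+\delta$.

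Let $I$ be a compact initial segment of $\rho$. Choose $k$ with $z''=\gamma(k)\in Z(q)$. Choose $z\in Z(q)$ so close to $\gamma^+$ that a nearest point $g=\gamma(m)$ to $z$ satisfies $m>k$ and $I\subseteq[q,go]$. Then choose $z'\in Z(q)$ so close to $\gamma^+$ that $(z'|\gamma(n))_g>r$ for some $n>m$. We have $(z|\gamma(n))_g\le r_0$ and $(z''|\gamma(n))_g=0$. By hyperbolicity, the three products $(z|z')_g$, $(z''|z')_g$ and $(z|z'')_g$ are at most $r$.

For every $p\in I$, geodesics from $g$ to each of $z,z',z''$ meet $Z(p)$, because $p\in[q,go]$. Moving points towards $g$ along geodesics does not increase Gromov products at $g$. So $g$ is an $r$-center of $Z(p)$, and $g^{-1}(I\cap\rho_f)\subseteq B_r$. By Proposition~\ref{prop:fin}, $|I\cap\rho_f|\le2C_r|D|$. This bound is independent of $I$.

\emph{Step 3: conclusion.} By Step 1 and Proposition~\ref{prop:inf}, $\gamma^+\in\Lambda G_p$ for almost every $p\in\rho-\rho_f$. This set has infinite length, which proves (1). For such $p$ the group $G_p$ is not quasiconvex. Otherwise $\gamma(n)$, $n\ge0$, would stay a bounded distance from $G_p$, and $p_n$ would be bounded.

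Put $e_n=[p_{n-1},p_n]$. By (T), the segments $e_k,\dots,e_{n}$ cover a part of $\rho$ whose length is at least a fixed positive multiple of $n$, for large $n$. Hence $\limsup|e_n\cap\rho|>0$. Each $e_n$ is the $\gamma(n)$-translate of one of the segments $[o,so]$, $s\in S$. Subdividing these finitely many segments finely enough, we find an arc $J$ with $\gamma(n)J\subseteq\rho$ for infinitely many $n>0$. These translates leave every bounded set, so infinitely many of them are disjoint. By Step 2, the points of $J$ with finite stabilizer form a null set. By the previous paragraph, applied to one translate of $J$ in $\rho$, almost every point of $J$ has non-quasiconvex stabilizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By linearity it suffices to show that $\langle T,\mu\rangle=0$ when $supp(\mu)\subseteq L^2(T)$ and $\mu(L^2_0(T))=0$. Suppose not. By Lemma~\ref{lem:escape} and Poincar\'e recurrence, there is $u\in\U$ with
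\[
(u^-,u^+)\in L^2(T)-L_0^2(T)
\]
whose image in $M$ is recurrent in both directions, and such that geodesics from $u^-$ to $u^+$ escape linearly. By Proposition~\ref{prop:key}, one endpoint lies in some $\Lambda G_p$. We treat $u^+\in\Lambda G_p$; the other case is the same with time reversed.

Choose $\zeta\in\Lambda G_p-\{u^+\}$. By (H3), $(\zeta,u^+)\in L_0^2(T)$. Choose $t_n\to\infty$ and $g_n\in G$ with $v_n=g_n^{-1}\phi_{t_n}u\to u$. Then $g_n\to u^+$. Also $g_n^{-1}\to u^-$, since $g_n^{-1}u=\phi_{-t_n}v_n$. By (H2), $g_n^{-1}\zeta\to u^-$, while $g_n^{-1}u^+=v_n^+\to u^+$. As $L_0^2(T)$ is closed and invariant, it contains $(u^-,u^+)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:crit}]
Clearly (1) implies (2). A lamination as in (2) contains the support of $\eta_g$ for every elliptic $g$ of infinite order. It therefore contains $L_0^2(T)$, and (3) follows. Theorem~\ref{thm:main} shows that (3) implies (1). Lemma~\ref{lem:unif} shows that (3) and (4) are equivalent.
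\end{proof}

\begin{rem}\label{rem:bbt}
Bounded back-tracking implies (4) with $\epsilon=0$. Indeed, let $g$ be elliptic of infinite order. It fixes a point $p$ of the invariant subtree $GD$. Take $z\in Z(p)$. Any two points of a geodesic from $g^{-\infty}$ to $g^\infty$ are uniformly close to a geodesic from $g^{-n}z$ to $g^nz$, for large $n$. Both points $g^{\pm n}zo$ are within $\operatorname{diam}D$ of $p$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The hypothesis excludes conclusion (2) of Proposition~\ref{prop:key}. So no geodesic with endpoints in $L^2(T)$ escapes linearly. By Lemma~\ref{lem:escape}, all currents supported in $L^2(T)$ have length zero. Together with Theorem~\ref{thm:main}(1), this gives $(*)$.

Let $J$ be a stable arc. Discard the countably many points of $J$ that are the only fixed point in $J$ of some element of $G$. Each remaining point has stabilizer $G_J$. So stable actions with quasiconvex arc stabilizers satisfy the hypothesis.

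Finally, in a small action no arc stabilizer contains $F_2$, so neither does an increasing union of arc stabilizers. By (H3) all these groups are finite or virtually cyclic, hence finitely generated and quasiconvex. Thus increasing chains of arc stabilizers terminate, and the action is stable.
\end{proof}

\section{Continuity}\label{s:cont}

Both continuity statements will follow from the next condition.
\begin{enumerate}
\item[(A)] For each $\epsilon>0$ there is $C$ such that, for every geodesic $\gamma(0),\dots,\gamma(N)$ and all $0=n_0<\dots<n_k=N$, the points $p_n=\gamma(n)o$ satisfy
\[
\sum_{i=1}^kd(p_{n_{i-1}},p_{n_i})\le d(p_0,p_N)+\epsilon N+Ck .
\]
\end{enumerate}

\begin{lem}\label{lem:A}
Condition (A) implies that $\langle T,\cdot\rangle$ is continuous.
\end{lem}

\begin{proof}
For large $s$, the points $\pi(\phi_{is}u)$, $0\le i\le k$, are uniformly close to points that occur in this order on a geodesic of length at most $C_0ks$. Here $C_0$ depends only on the flow. By (A),
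\[
\sum_{i=0}^{k-1}a_s(\phi_{is}u)\le a_{ks}(u)+C_0\epsilon ks+C'k,
\]
where $C'$ depends on $\epsilon$ but not on $u,s,k$. Integrate, divide by $ks$, and let $k\to\infty$:
\[
0\le\frac1s\int a_s\,dm_\mu-2\langle T,\mu\rangle\le\Big(C_0\epsilon+\frac{C'}s\Big)m_\mu(M).
\]
The integral and $m_\mu(M)$ are continuous in $\mu$. So $\langle T,\cdot\rangle$ is a locally uniform limit of continuous functions.
\end{proof}

In the notation of (A), let $q_i$ be the median of $p_0,p_{n_{i-1}},p_{n_i}$, and put $E_i=[q_i,p_{n_{i-1}}]$. Then
\[
d(p_{n_{i-1}},p_{n_i})=d(p_0,p_{n_i})-d(p_0,p_{n_{i-1}})+2|E_i|.
\]
So (A) amounts to a bound of the form $\sum_i|E_i|\le\epsilon N+Ck$.

\begin{proof}[End of the proof of Theorem~\ref{thm:crit}]
Assume $(*)$ and fix $\epsilon>0$. By Lemma~\ref{lem:unif} there is $n\ge1$ such that $d(xo,yo)\le\epsilon n$ whenever $x,y$ are at distance $n$ on a geodesic with endpoints in $L^2(T)$.

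Call a geodesic segment from $x$ to $y$ \emph{collapsed} if $xD\cap yD\ne\emptyset$. There is $R$ such that the same bound holds for every subsegment of length $n$ of a collapsed segment that is at least $R$ from its ends. Otherwise we could translate a sequence of counterexamples to start at $1$ and pass to a limit. The limiting geodesic would violate the bound and have endpoints in $L'=L^2(T)$. Consequently there is $C$ such that $d(x'o,y'o)\le\epsilon\,d_S(x',y')+C$ for any two points $x',y'$ of a collapsed segment.

The point $q_i$ lies on $[p_0,p_{n_{i-1}}]$ and on $[p_{n_{i-1}},p_{n_i}]$. So $q_i\in\gamma(j)D\cap\gamma(j')D$ for some $j\le n_{i-1}\le j'\le n_i$. The segment of $\gamma$ between $j$ and $j'$ is collapsed, whence
\[
|E_i|\le d(p_{n_{i-1}},p_{j'})+\operatorname{diam}D\le\epsilon(n_i-n_{i-1})+C+\operatorname{diam}D .
\]
Summing over $i$ gives (A).
\end{proof}

For unstable actions we cannot control all collapsed segments, but we can control those with a definite overlap. The following proof includes the argument of \cite{GMRS} that quasiconvex subgroups have finite height.

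\begin{lem}\label{lem:overlap}
Assume that arc stabilizers are quasiconvex. For each $\epsilon>0$ there is $C$ with the following property. If $D\cap gD$ contains an arc of length $\epsilon$, then $d(o,xo)\le C$ for all $x$ on any geodesic from $1$ to $g$.
\end{lem}

\begin{proof}
If $H$ is an arc stabilizer and $b\in G$, then geodesics from $1$ to points of $Hb$ stay a bounded distance from $H$, and $Ho$ is bounded. So it suffices to show that any sequence of distinct elements $g_n$ as in the statement has a subsequence in one such coset $Hb$.

By compactness of $D$, after passing to a subsequence there is an arc $I\subseteq D$ on which the maps $g_n^{-1}$ take values in $D$ and converge uniformly. Shrink $I$ so that the limiting image lies in the interior of an edge of $D$. Identify $I$ with $[-5l,5l]$. After discarding finitely many terms, $s_n=g_1g_n^{-1}$ acts on $[-4l,4l]$ as a translation by some $\tau_n$ with $|\tau_n|\le l/2$. Let $H$ and $H_1$ be the stabilizers of $[-l/2,l/2]$ and $[-l,l]$. Then $H_1\le s_nHs_n^{-1}$, and all commutators $[s_k,s_n]$ lie in $H_1$.

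Suppose $H_1$ is infinite. Fix a geodesic joining two points of $\Lambda H_1$. Since $\Lambda H_1\subseteq s_n\Lambda H$ and $H$ is quasiconvex, this geodesic lies within a distance independent of $n$ of $s_nH$. So the cosets $s_nH$ all meet one ball, and along a subsequence they are equal. Along that subsequence, $g_n=s_n^{-1}g_1$ lies in one coset $Hb$.

Suppose $H_1$ is finite. The $s_n$ are distinct, so $\tau_k\neq0$ for some $k$, and $s_k$ is hyperbolic on $T$. There are only finitely many commutators $[s_k,s_n]$. Hence the $s_n$ lie in finitely many cosets of the centralizer of $s_k$, and so in finitely many cosets of $\langle s_k\rangle$. As the points $s_no$ are bounded, each such coset contains only finitely many $s_n$. So this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}(1)]
We verify (A). Put $e_j=[p_{j-1},p_j]\subseteq\gamma(j)D$. For an interior point $q$ of $E_i$, let $j$ be the last index $\le n_{i-1}$ with $q\in e_j$, and let $j'$ be the first index $>n_{i-1}$ with $q\in e_{j'}$. Both exist, and $j'\le n_i$. Call $(j,j')$ the \emph{pair} of $(i,q)$. It determines $i$. The segments $e_h$ with $j<h<j'$ lie in the component of $T-\{q\}$ containing $p_{n_{i-1}}$. So $q$ separates them from $p_0$.

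Two pairs $(j,j')$ and $(h,h')$, coming from points $q$ and $q'$, cannot satisfy $j<h<j'<h'$. For then $q$ would separate $q'\in e_h$ from $p_0$, and $q'$ would separate $q\in e_{j'}$ from $p_0$. Thus the pairs form a family of non-crossing chords on $N$ points, and there are at most $2N$ of them.

The pairs with $|e_j\cap e_{j'}|<\epsilon$ contribute at most $2N\epsilon$ to $\sum_i|E_i|$. If the pair of $(i,q)$ has $|e_j\cap e_{j'}|\ge\epsilon$, then Lemma~\ref{lem:overlap} gives $d(p_j,p_{n_{i-1}})\le C$. So $d(q,p_{n_{i-1}})\le C+\operatorname{diam}D$. Therefore
\[
\sum_i|E_i|\le2N\epsilon+k(C+\operatorname{diam}D),
\]
and Lemma~\ref{lem:A} applies.
\end{proof}

\section{An unstable action}\label{s:ex}

We now prove Theorem~\ref{thm:qc}(2). The tree is a limit of simplicial trees with growing edge groups, as in Dunwoody's folding sequences \cite{Du}; see also \cite[\S6]{Gu}. New elements fix shorter and shorter intervals of the axis of $t$, which keeps arc stabilizers finitely generated. The lengths of the intervals are not summable, which produces unbounded back-tracking.

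\begin{lem}\label{lem:words}
Let $U=F(u,u')$ and $V=F(v,v')$. In $U*V$ put
\[
x_n=u^n(u')^n,\qquad y_n=v^n(v')^n,\qquad w_j=x_{2j-1}\,y_{2j-1}\,x_{2j}\,y_{2j}\qquad(n,j\ge1).
\]
Any set of the $w_j$ is a free basis of the subgroup $W$ that it generates. Moreover $\langle U,W\rangle=U*W$, $\langle V,W\rangle=V*W$, and $\langle U,W\rangle\cap\langle V,W\rangle=W$.
\end{lem}

\begin{proof}
The $x_n$ freely generate a subgroup $U'\le U$, and the $y_n$ freely generate $V'\le V$. In the basis $\{x_n,y_n\}$ of $U'*V'$ we may replace each $y_{2j}$ by $w_j$, or each $x_{2j-1}$ by $w_j$. So the $w_j$ are free, $\langle U',W\rangle=U'*W$, and $\langle V',W\rangle=V'*W$.

Normal forms in the amalgam $U*V=U*_{U'}(U'*V)$ give
\[
\langle U,W\rangle=U*_{U'}(U'*W)=U*W,\qquad\langle U,W\rangle\cap(U'*V)=U'*W.
\]
The symmetric statements hold as well. Since $\langle V,W\rangle\le U'*V$ and $\langle U,W\rangle\le U*V'$, the intersection we want is $(U'*W)\cap(V'*W)$.

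Consider reduced words in the letters $x_n,y_n$. The group $U'*W$ is generated by the $x_n$ and the blocks $y_{2j-1}x_{2j}y_{2j}$ with $j$ in the chosen set, and these generators do not cancel against one another. So in a word of $U'*W$, every $y$-letter lies in such a block or its inverse. Likewise, in a word of $V'*W$, every $x$-letter lies in a block $(x_{2j-1}y_{2j-1}x_{2j})^{\pm1}$. In a word with both properties, every letter lies in a subword $w_j^{\pm1}$ with $j$ in the chosen set. Distinct occurrences of these subwords cannot overlap, so the word lies in $W$.
\end{proof}

\begin{notation}[Intervals and their groups]
For $r\ge1$ put $P_r=(r-1)\sqrt2+\frac1r\Z$. These sets are pairwise disjoint. The intervals of \emph{level} $r$ are the intervals $[x,x+2/r]$ with $x\in P_r$. To each such interval $I$ we attach a free group $U_I=F(u_I,u_I')$.

An interval $I$ of level $r+1$ has length at least $1/r$, so it contains a point of $P_r$, necessarily in its interior. Let $x$ be the leftmost such point. We call $I$ a \emph{child} of $x$, and we put $I^-=[x-2/r,x]$ and $I^+=[x,x+2/r]$. These have level $r$, and
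\[
\min I^-\le\min I-1/r. \tag{$\ddag$}
\]
A point $x$ has at most two children, since it lies in exactly two intervals of level $r+1$. Use Lemma~\ref{lem:words} with $U=U_{I^-}$ and $V=U_{I^+}$ to define embeddings
\[
\iota_I:U_I\to U_{I^-}*U_{I^+}.
\]
They send $(u_I,u'_I)$ to $(w_1,w_2)$ for the leftmost child of $x$, and to $(w_3,w_4)$ for the other child, if there is one. All of this is invariant under integer translations.
\end{notation}

\begin{proof}[Proof of Theorem~\ref{thm:qc}(2)]
\emph{Simplicial approximations.} Fix $R\ge1$, and for now consider only intervals of level at most $R$. Make $\R$ into a graph of groups with vertex set $P_1\cup\dots\cup P_R$, as follows.
\begin{itemize}
\item The group of an edge $e$ is the free product of the $U_I$ with $I\supseteq e$.
\item The group of a vertex $x$ is the free product of the $U_I$ such that $x\in I$ and $I$ is not a child of $x$.
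\item The map from an edge group to the group of an endpoint $x$ is $\iota_I$ on $U_I$ if $I$ is a child of $x$, and is the identity on the other factors.
\end{itemize}
Exactly one interval ends at $x$ and exactly one begins at $x$. Call their groups $U$ and $V$. The vertex group at $x$ has the form $U*V*Y$, and the two adjacent edge groups map to $\langle U,W\rangle*Y$ and $\langle V,W\rangle*Y$, where $W$ comes from the children of $x$. By Lemma~\ref{lem:words} the edge maps are injective, and their images meet in $W*Y$. This is the group generated by the $U_I$ for which $I$ contains both edges.

The fundamental group is generated by the $U_I$, subject to the relations $g=\iota_I(g)$. Eliminating the levels $R,\dots,2$ in turn identifies it with the free group $N$ on the elements $a_n=u_{[n,n+2]}$ and $b_n=u'_{[n,n+2]}$, $n\in\Z$. We regard each $U_I$ as a subgroup of $N$; this does not depend on $R$. With $a_n=t^nat^{-n}$ and $b_n=t^nbt^{-n}$, we have $F(a,b,t)=N\rtimes\langle t\rangle$ and $tU_It^{-1}=U_{I+1}$.

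The Bass--Serre tree $T_R$, with edge lengths taken from $\R$, is the quotient of $N\times\R$ by the relations $(g,x)\sim(gh,x)$ for $h\in U_I$ and $x\in I$. The action of $N$ extends to $F(a,b,t)$ by $t(g,x)=(tgt^{-1},x+1)$. We identify $\{1\}\times\R$ with $\R$. The second coordinate is a $1$-Lipschitz \emph{height} function, preserved by $N$ and shifted by $t$. So stabilizers of points lie in $N$.

The stabilizer in $T_R$ of an arc $J\subseteq\R$ is generated by the $U_I$ with $I\supseteq J$. To see this, we may assume that $J$ is a union of edges and use induction on their number. The inductive step combines the computation above for two adjacent edges with the following fact: in a free product, the subgroups generated by two families of factors intersect in the subgroup generated by the common factors.

\emph{The limit.} The pseudometrics $d_R$ induced on $N\times\R$ by the trees $T_R$ decrease with $R$. Their limit defines a path-connected $0$-hyperbolic metric space, that is, an $\R$-tree $T$. The height function descends to $T$. Hence $\R$ embeds isometrically as the axis of $t$, and $\|t\|_T=1$. The translates of this axis cover $T$, so the action is minimal.

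For an arc $J\subseteq\R$, let $H_J$ be generated by the $U_I$ with $I\supseteq J$, where now $I$ has any level. Only finitely many such $I$ exist, so $H_J$ is finitely generated. It fixes $J$ in $T$. Conversely, suppose $g$ fixes $J=[x,y]$ in $T$, and let $\epsilon>0$ be small. For large $R$, the element $g$ moves $x$ and $y$ by less than $\epsilon$ in $T_R$. So in $T_R$ the arc $gJ$ contains $J'=[x+\epsilon,y-\epsilon]$. As $g$ preserves height, it fixes $J'$ in $T_R$, and $g\in H_{J'}$. Only finitely many intervals $I$ contain the middle half of $J$, so $H_{J'}=H_J$ for small $\epsilon$. Thus the stabilizer of $J$ in $T$ is $H_J$.

Every arc of $T$ is covered by the image of a segment of $T_1$. It is therefore a finite union of translates of arcs of $\R$. Its stabilizer is a finite intersection of conjugates of groups $H_J$, and is finitely generated by Howson's theorem.

\emph{The axis of $t$ is a leaf.} Each $u_I$ and $u'_I$ is a positive word in the letters $a_n,b_n$, and for $I$ of level at least $2$ the word $u_I$ begins with $u_{I^-}$. Let $I$ have level $r+1$. By $(\ddag)$, the first letter of $u_I$ is some $a_n$ with
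\[
n\le\min I-\Big(1+\frac12+\dots+\frac1r\Big).
\]
Put $m=\lfloor\min I\rfloor$. Both $a_m$ and $u_I$ fix the point $\min I$, so $a_mu_I$ is elliptic. As a cyclic word in $a,b,t$, it consists of positive letters $a,b$ separated by powers of $t$. None of the letters $a,b$ can cancel, so its cyclically reduced form contains $t^{n-m}$. Since $m-n\to\infty$ as $r\to\infty$, we conclude that $(t^{-\infty},t^\infty)\in L^2_0(T)$.

The current $\eta_t$ is supported in $L_0^2(T)$ and has $\langle T,\eta_t\rangle=1$. So all the conditions of Theorem~\ref{thm:crit} fail, and by Remark~\ref{rem:bbt} so does bounded back-tracking.
\end{proof}

By Theorem~\ref{thm:stable} this action is unstable. By Theorem~\ref{thm:qc}(1) its translation length function nevertheless extends continuously to currents.

\begin{thebibliography}{GMRS}

\bibitem[BLPS]{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999).

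\bibitem[BS]{BS} I.~Benjamini and O.~Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. 6 (2001).

\bibitem[BF]{BF} M.~Bestvina and M.~Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. 121 (1995).

\bibitem[Bo]{Bo} F.~Bonahon, \emph{Geodesic currents on negatively curved groups}, in Arboreal Group Theory, MSRI Publ. 19, Springer, 1991.

\bibitem[CMR]{CMR} S.~Cantrell, D.~Mart\'inez-Granado and E.~Reyes, \emph{A geometric correspondence for reparameterizations of geodesic flows}, arXiv:2605.02585.

\bibitem[CR]{CR} S.~Cantrell and E.~Reyes, \emph{Manhattan geodesics and the boundary of the space of metric structures on hyperbolic groups}, Comment. Math. Helv. 100 (2025), 11--59.

\bibitem[CHL]{CHL} T.~Coulbois, A.~Hilion and M.~Lustig, \emph{$\R$-trees and laminations for free groups II: the dual lamination of an $\R$-tree}, J. Lond. Math. Soc. 78 (2008).

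\bibitem[Du]{Du} M.~J.~Dunwoody, \emph{Folding sequences}, Geom. Topol. Monogr. 1 (1998).

\bibitem[EPS]{EPS} V.~Erlandsson, H.~Parlier and J.~Souto, \emph{Counting curves, and the stable length of currents}, J. Eur. Math. Soc. 22 (2020), 1675--1702.

\bibitem[GJLL]{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. 93 (1998).

\bibitem[GLP]{GLP} D.~Gaboriau, G.~Levitt and F.~Paulin, \emph{Pseudogroups of isometries of $\R$ and Rips' theorem on free actions on $\R$-trees}, Israel J. Math. 87 (1994).

\bibitem[GH]{GH} \'E.~Ghys and P.~de~la~Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem[GMRS]{GMRS} R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem[Gr]{Gr} M.~Gromov, \emph{Hyperbolic groups}, in Essays in Group Theory, MSRI Publ. 8, Springer, 1987.

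\bibitem[Gu]{Gu} V.~Guirardel, \emph{Actions of finitely generated groups on $\R$-trees}, Ann. Inst. Fourier 58 (2008).

\bibitem[HM]{HM} S.~Har-Peled and M.~Mendel, \emph{Fast construction of nets in low-dimensional metrics and their applications}, SIAM J. Comput. 35 (2006).

\bibitem[Hu]{Hu} T.~Hutchcroft, \emph{Percolation on hyperbolic graphs}, Geom. Funct. Anal. 29 (2019).

\bibitem[KL1]{KL1} I.~Kapovich and M.~Lustig, \emph{Geometric intersection number and analogues of the curve complex for free groups}, Geom. Topol. 13 (2009).

\bibitem[KL2]{KL2} I.~Kapovich and M.~Lustig, \emph{Intersection form, laminations and currents on free groups}, Geom. Funct. Anal. 19 (2010); arXiv:0711.4337.

\bibitem[Mi]{Mi} I.~Mineyev, \emph{Flows and joins of metric spaces}, Geom. Topol. 9 (2005).

\bibitem[MW]{MW} Y.~Minsky and T.~Wang, \emph{Ending currents of hyperbolic group actions}, arXiv:2610.18887.

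\bibitem[Sch]{Sch} S.~J.~Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998).

\end{thebibliography}

\end{document}
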